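# A short proof of the Franks–Handel theorem on invariant components of fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a surface homeomorphism isotopic to a pseudo-Anosov map, and let $g$ be isotopic to the identity and commute with $f$. Franks and Handel, extending a result of Markovic, proved that the identity lift of $g$ preserves every component of every fibre of Fathi's semiconjugacy. Their proof uses prime ends. We give a short elementary proof, whose only input from plane topology is that a left-to-right path in a square meets every top-to-bottom path.

## 1. Introduction

Let $S$ be a closed surface of genus at least two. Its universal cover $\tilde S$ is the hyperbolic plane, with metric $d$. Let $\alpha:S\to S$ be pseudo-Anosov with expansion factor $\lambda>1$, and let $f$ be a homeomorphism isotopic to $\alpha$. Lifting an isotopy gives lifts $A$ of $\alpha$ and $F$ of $f$.

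Let $\bar{\mathcal L}^s$ and $\bar{\mathcal L}^u$ be the metric completions of the leaf spaces of the lifted stable and unstable foliations. The distance between two leaves is the infimum of the transverse measures of paths joining them. Give
$$Z=\bar{\mathcal L}^s\times\bar{\mathcal L}^u$$
the sum metric $\rho$, and let $Q=(Q_s,Q_u):\tilde S\to Z$ send a point to the pair of leaves through it. The map $A$ induces a bijection $\bar A=A_s\times A_u$ of $Z$ with $QA=\bar AQ$. Here $A_s$ multiplies distances by $\lambda$, and $A_u$ multiplies them by $\lambda^{-1}$.

*Fathi's semiconjugacy* [Fa] is the unique map $\Theta:\tilde S\to Z$ at bounded distance from $Q$ such that $\Theta F=\bar A\Theta$. We recall its construction in Section 4. If $g$ is isotopic to the identity, its *identity lift* is the unique lift commuting with all covering translations.

**Theorem 1** (Franks–Handel [FH, Theorem 1.2]). *Suppose that $g\in\operatorname{Homeo}(S)$ commutes with $f$ and is isotopic to the identity. Then its identity lift $G$ commutes with $F$ and preserves each component of $\Theta^{-1}(c,w)$, for every $(c,w)\in\Theta(\tilde S)$.*

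### Previous proofs

The analogue for Anosov maps of the torus is implicit in Markovic's work on the non-realizability of mapping class groups [Mar]. In both settings it is easy to see that $G$ preserves each fibre. The difficulty is to show that it cannot permute the components of a fibre.

Franks and Handel, adapting Markovic's argument, do this in four steps.

1. They show, by an exhaustion argument, that the preimages $V$ and $H$ of small balls under the two coordinates of $\Theta$ are unbounded open discs.
2. They construct a proper ray in $V$ that is properly homotopic in $V$ to its image under $G$.
3. They show that the components of $V\cap H$ meeting the fibre are finite in number, and hence periodic.
4. They pass to Carathéodory's prime end compactification of $V$. The ray gives a fixed prime end, and the order of accessible prime ends then excludes periods greater than one.

Le Calvez [LC] later simplified the non-realizability proofs of [Mar] and [MS]. He obtains a related statement about invariant components [LC, Theorem C] from a periodicity criterion for surface homeomorphisms [LC, Theorem B]. The proof of that criterion uses Brouwer's lemma on translation arcs, the Brown–Kister theorem, and covering space arguments. A version of Theorem 1 is also used by Chen and Markovic [CM]. The simplest earlier proof of Theorem 1 that I know is the one in [FH].

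### What is new

The proof below needs none of the four steps, and it uses no Brouwer theory, decomposition theory or fixed point index.

Take a path on which $\Theta$ varies very little, but whose endpoints lie in different fibres. Some iterate of $F$ pulls its endpoints far apart, while the orbits of $G$ have uniformly bounded diameter. If the stretched path is disjoint from its $G$-image, then, after trimming its ends, the heights at which its $G$-iterates meet a fixed line form a bounded monotone sequence. Consecutive iterates therefore approach a common point, and this prevents $G$ from permuting components.

This argument is Lemma 2 and Proposition 3. It uses no foliations or trees, so it covers the torus too. It also applies to every homeomorphism preserving each fibre, whether or not it is a lift or commutes with $F$.

Some ingredients are not new. The construction of $\Theta$ is the shadowing argument of Franks [Fr] and Fathi [Fa]. The proof that $\Theta G=\Theta$, and the use of nested continua at the end of Proposition 3, are as in [FH]. Ordering the iterates of a cross-cut that is disjoint from its image is a classical device in surface dynamics.

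From plane topology we use only the following fact (see, for example, [Mae, Lemma 2]).

> **Crossing fact.** In a closed square, every path from the left side to the right side meets every path from the top side to the bottom side.

## 2. A lemma on homeomorphisms with bounded orbits

We use the same letter for a path and its image. Paths need not be simple.

Let $h$ be a homeomorphism and $\gamma$ a path. Call $y$ a *contact point* of $(h,\gamma)$ if every neighbourhood of $y$ meets both $h^n\gamma$ and $h^{n+1}\gamma$ for some $n\ge0$, which may depend on the neighbourhood. This notion is invariant under topological conjugacy.

**Lemma 2.** *Let $X$ be the Euclidean or hyperbolic plane, and let $D>0$. Let $h$ be a homeomorphism of $X$ with $d(x,h^nx)\le D$ for all $x\in X$ and $n\in\mathbb Z$. If the endpoints of a path $\gamma$ are at least $6D$ apart, then $(h,\gamma)$ has a contact point.*

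*Proof.* In polar coordinates about $\gamma(0)$, the hyperbolic metric $dr^2+\sinh^2r\,d\phi^2$ dominates the Euclidean metric $dr^2+r^2d\phi^2$, and both give the same distances from the origin. So it suffices to treat the Euclidean case. After a similarity, we have coordinates $(u,v)$ in which $D=1$ and $\gamma$ runs from $\{u\le-3\}$ to $\{u\ge3\}$.

**An invariant strip.** Put
$$L=\overline{\bigcup_{n\in\mathbb Z}h^n\{u\le-3\}},\qquad R=\overline{\bigcup_{n\in\mathbb Z}h^n\{u\ge3\}},\qquad \Omega=\mathbb R^2\setminus(L\cup R).$$
These three sets are $h$-invariant. Each set $h^n\{u\le-3\}$ is connected, contains $\{u\le-4\}$, and lies in $\{u\le-2\}$. So $L$ is connected and lies in $\{u\le-2\}$. Likewise $R$ is connected and lies in $\{u\ge2\}$. In particular, the open set $\Omega$ contains $\{|u|<2\}$.

Stop $\gamma$ at its first visit to $R$, and start it at its last visit to $L$ before that. It suffices to find a contact point for this subpath. So we may assume that $\gamma$ runs from $L$ to $R$ and lies in $\Omega$ except at its endpoints. The same then holds for every $\gamma_n=h^n\gamma$. Any point of $\gamma_0\cap\gamma_1$ is a contact point, so we may also assume that $\gamma_0\cap\gamma_1=\emptyset$.

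**Above and below.** All the $\gamma_n$ lie within distance $1$ of $\gamma_0$, hence in $\{|v|<M-1\}$ for some $M$. Let $U_n$ and $V_n$ be the components of $\Omega\setminus\gamma_n$ containing $p=(0,M)$ and $q=(0,-M)$, respectively. The closed unit disc about $p$ contains $h(p)$ and lies in $\Omega\setminus\gamma_{n+1}$. Hence $hU_n=U_{n+1}$. Similarly $hV_n=V_{n+1}$.

We claim that $U_0\ne V_0$. Otherwise, join $p$ to $q$ by a path in $\Omega\setminus\gamma_0$. Add the vertical rays above $p$ and below $q$ to obtain a closed set $\Gamma\subset\Omega\setminus\gamma_0$. The connected set $L\cup\gamma_0\cup R$ lies in one component of the open set $\mathbb R^2\setminus\Gamma$. So some path from $(-3,0)$ to $(3,0)$ misses $\Gamma$. Extend this path by horizontal rays in $L$ and $R$. It still misses $\Gamma$, which contradicts the crossing fact in a large square.

**Monotonicity.** The set $\gamma_1\cap\Omega$ is connected and lies in $\Omega\setminus\gamma_0$, so it misses $U_0$ or $V_0$. Reversing the $v$-axis if necessary, assume that it misses $U_0$. Then $U_0$ is a connected subset of $\Omega\setminus\gamma_1$ containing $p$, so $U_0\subset U_1$. Applying $h^n$ gives
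$$U_n\subset U_{n+1}\qquad\text{for all } n\ge0.$$

Since $\gamma_n$ runs from $L$ to $R$, it meets the $v$-axis. Let $(0,t_n)$ be its highest point on that axis. The ray $\{0\}\times(t_n,\infty)$ contains $p$ and lies in $\Omega\setminus\gamma_n$. It therefore lies in $U_n\subset U_{n+1}$, and so it misses $\gamma_{n+1}$. Thus
$$-M<t_{n+1}\le t_n.$$
The points $(0,t_n)\in\gamma_n$ converge, and their limit is a contact point. ∎

## 3. Preserving fibres implies preserving their components

A map $\Theta:(X,d)\to(Z,\rho)$ between metric spaces is a *quasi-isometric embedding* if there is $C\ge1$ such that
$$C^{-1}d(x,y)-C\ \le\ \rho(\Theta x,\Theta y)\ \le\ C\,d(x,y)+C\qquad\text{for all }x,y\in X.\tag{1}$$

**Proposition 3.** *Let $X$ be the Euclidean or hyperbolic plane, and let $\Theta:X\to Z$ be a continuous quasi-isometric embedding into a metric space. Suppose that $\Theta F=B\Theta$, where $F$ is a homeomorphism of $X$ and $B$ is a bijection of $Z$ satisfying*
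$$\sup_{k\in\mathbb Z}\rho(B^kz,B^kz')=\infty\qquad\text{whenever }z\ne z'.\tag{2}$$
*Then every homeomorphism $G$ of $X$ with $\Theta G=\Theta$ maps each component of each fibre of $\Theta$ onto itself.*

*Proof.* Fix $x\in X$ and put $r(y)=\rho(\Theta x,\Theta y)$. The function $r$ is continuous and $G$-invariant. By (1), $r(y)\to\infty$ as $d(x,y)\to\infty$.

Fix $\varepsilon>0$. The components of the open set $\{r<2\varepsilon\}$ are open, and $G$ permutes them. Let $K_\varepsilon$ be the one containing $x$. We show that $GK_\varepsilon=K_\varepsilon$.

Follow a ray from $x$ until $r$ first equals $\varepsilon$. This gives a path $\gamma\subset K_\varepsilon\cap\{r\le\varepsilon\}$ whose endpoints have different images under $\Theta$. By (2) and the upper bound in (1), there is $k\in\mathbb Z$ such that the endpoints of $F^k\gamma$ are at least $6C^2$ apart.

The homeomorphism $h=F^kGF^{-k}$ satisfies
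$$\Theta h=B^k\Theta GF^{-k}=B^k\Theta F^{-k}=\Theta.$$
Each of its orbits lies in a fibre, and so has diameter at most $C^2$ by the lower bound in (1). By Lemma 2, $(h,F^k\gamma)$ has a contact point. Conjugating back, $(G,\gamma)$ has a contact point $y$.

All the paths $G^n\gamma$ lie in the closed set $\{r\le\varepsilon\}$, so $r(y)\le\varepsilon$. Let $W$ be the component of $\{r<2\varepsilon\}$ containing $y$. It is a neighbourhood of $y$, so for some $n$ it meets both $G^n\gamma\subset G^nK_\varepsilon$ and $G^{n+1}\gamma\subset G^{n+1}K_\varepsilon$. Hence
$$G^nK_\varepsilon=W=G^{n+1}K_\varepsilon,$$
and therefore $GK_\varepsilon=K_\varepsilon$.

The sets $\overline{K_{1/j}}$, $j\ge1$, form a decreasing sequence of compact connected sets, each containing $x$ and $Gx$. Their intersection is therefore connected, and it lies in $\{r=0\}=\Theta^{-1}(\Theta x)$. So $x$ and $Gx$ lie in the same component of this fibre. Since $G$ permutes the components of the fibre, it maps that component onto itself. ∎

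## 4. Proof of Theorem 1

We return to the notation of Section 1 and check the hypotheses of Proposition 3, with $X=\tilde S$ and $B=\bar A$. Condition (2) holds because $A_s$ and $A_u^{-1}$ multiply distances by $\lambda$. The next two paragraphs are standard background on $Q$ and $\Theta$, included for completeness.

**The map $Q$.** Let $d_0$ be the singular flat metric on $\tilde S$ defined by the two measured foliations. Its cone angles are at least $2\pi$, so geodesics are unique and nonsingular leaves are complete geodesics. The geodesic $\sigma$ from $x$ to $y$ is a finite union of Euclidean segments. A nonsingular leaf crossed by $\sigma$ is crossed only once, so it separates $x$ from $y$ and meets every path joining them. As there are only countably many singular leaves, $\sigma$ minimizes both transverse measures. Its length is at least each of these measures and at most their sum. Thus
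$$d_0(x,y)\le\rho(Qx,Qy)\le2d_0(x,y).$$
Both $d_0$ and $d$ are lifts of length metrics on the compact surface $S$, so the identity is a quasi-isometry between them. Hence $Q$ is a continuous quasi-isometric embedding.

**The map $\Theta$.** Since $S$ is compact, $F$ is at bounded distance from $A$. Hence $b=\sup_x\rho(QFx,\bar AQx)$ is finite. Define
$$\Theta=\lim_{k\to\infty}\bigl(A_s^{-k}Q_sF^k,\ A_u^kQ_uF^{-k}\bigr).$$
The term with $k=0$ is $Q$. In each coordinate, the terms with indices $k$ and $k+1$ differ by at most $b\lambda^{-k}$. Since $Z$ is complete, the sequence converges uniformly. So $\Theta$ is continuous and at bounded distance from $Q$, and therefore satisfies (1). Shifting the index gives $\Theta F=\bar A\Theta$.

If $\Theta'$ is any map at bounded distance from $Q$ with $\Theta'F=\bar A\Theta'$, then
$$\rho(\bar A^k\Theta x,\bar A^k\Theta'x)=\rho(\Theta F^kx,\Theta'F^kx)$$
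is bounded over $k\in\mathbb Z$. By (2), $\Theta'=\Theta$. In particular, $\Theta$ is Fathi's map.

**Conclusion.** The map $FGF^{-1}$ is a lift of $fgf^{-1}=g$. It commutes with all covering translations, because $G$ does and $F$ normalizes the covering group. By uniqueness of the identity lift, $FGF^{-1}=G$. Thus $F$ and $G$ commute.

Since $G$ commutes with the covering translations and $S$ is compact, $G$ is at bounded distance from the identity. So $\Theta G$ is at bounded distance from $Q$. Also
$$(\Theta G)F=\Theta FG=\bar A(\Theta G).$$
By uniqueness of $\Theta$, we get $\Theta G=\Theta$. Proposition 3 now shows that $G$ preserves each component of $\Theta^{-1}(c,w)$, for every $(c,w)\in\Theta(\tilde S)$. ∎

## 5. The torus

The same proposition gives Markovic's theorem, as stated in [FH, Theorem 1.1]. Let $e$ be the origin of $T^2=\mathbb R^2/\mathbb Z^2$.

**Corollary 4.** *Let $\alpha$ be a linear Anosov map of $T^2$, and let $f$ be a homeomorphism that is isotopic to $\alpha$ and fixes $e$. Let $p:T^2\to T^2$ be Franks' semiconjugacy [Fr], that is, the continuous map homotopic to the identity with $p(e)=e$ and $pf=\alpha p$. Suppose that $g\in\operatorname{Homeo}(T^2)$ is isotopic to the identity, commutes with $f$, and preserves $p^{-1}(e)$. Then $g$ preserves every component of every fibre of $p$.*

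*Proof.* Let $A,F,P$ be the lifts of $\alpha,f,p$ that fix $0$. Then $PF=AP$, and the hyperbolic linear map $A$ satisfies (2). The map $P$ and all lifts of $g$ commute with integer translations, so they are at bounded distance from the identity.

Since $p(g(e))=e$, there is a lift $G$ of $g$ with $PG(0)=0$. We have $FG=GF+m$ for some $m\in\mathbb Z^2$. Evaluating at $0$ and applying $P$ gives $m=0$. So $PG$ is also a semiconjugacy from $F$ to $A$ at bounded distance from the identity. The uniqueness argument of Section 4 gives $PG=P$.

By Proposition 3, every $\tilde x\in\mathbb R^2$ lies with $G\tilde x$ in a connected subset of a fibre of $P$. Projecting to $T^2$, every $x$ lies in the same component of its $p$-fibre as $g(x)$. ∎
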